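\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Dem}{\mathcal{D}}
\newcommand{\lo}{\theta_{\mathrm{low}}}
\newcommand{\hi}{\theta_{\mathrm{high}}}
\DeclareMathOperator{\med}{median}

\title{The Economics of Proof-of-Useful-Work:\\
A Short Proof of the Equilibrium Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a proof-of-useful-work blockchain, compute can be spent on mining, on
inference, or on ``duplex'' work that yields some of each. Pass (2026)
determined the competitive equilibria of such an economy in terms of the
duplex overheads and the token--inference ratio $\theta$. His proof solves
and checks four patterns of activity one at a time.

We give a shorter proof of the full theorem, knife-edge cases included, that
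does not enumerate these patterns. It tracks the token--inference ratio of a
\emph{single duplex operation}. When duplex is efficient, free entry confines
this ratio to an interval, and one accounting identity forces it to be the
point of the interval nearest to $\theta$. Existence, uniqueness, the
thresholds, the closed forms and robustness all follow from this observation.
\end{abstract}

\section{Introduction}

Proof-of-work blockchains \cite{Nakamoto} pay miners for computation that has
no use outside the protocol. A \emph{proof of useful work} (PoUW)
\cite{BRSV,KW} lets a miner earn the same kind of reward from computation that
can also be sold, such as machine-learning inference. The market for security
and the market for inference then have a supplier in common, and their prices
must be determined together.

Pass \cite{Pass} models this with three activities of equal unit cost $e$:
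solo mining $M$, solo inference $L$, and duplex work $D$. A duplex operation
does $1/\gamma$ of the work of a mining operation and $1/\alpha$ of the work of
an inference operation. His main theorem describes the equilibria in terms of
the index $\Delta=1/\alpha+1/\gamma-1$ and the \emph{token--inference (T/I)
ratio} $\theta$, which is the value of the block reward divided by spending on
inference.

\paragraph{The Result in a Nutshell.}
We reprove this theorem in full, starting from the definition of equilibrium.
The theorem is due to Pass, and our contribution is the proof. It takes about
a page, uses only elementary algebra, and relies on no other result.

\subsection{The Main Theorem}

Informally, the theorem says the following; Theorem~\ref{thm:main} is the
precise statement. Unless $\Delta=0$, each $\theta>0$ has exactly one
equilibrium. If $\Delta<0$, duplex is unused (\emph{Bitconia}). If $\Delta>0$,
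duplex is always used, and there are two thresholds,
\[
\lo:=\alpha-1 \qquad\text{and}\qquad \hi:=\frac1{\gamma-1}.
\]
Below $\lo$, duplex runs alongside solo inference (\emph{Fortessia}). Between
the thresholds it runs alone (\emph{pure Duplexia}), and above $\hi$ it runs
alongside solo mining (\emph{mixed Duplexia}).

\paragraph{The T/I Ratio of One Operation.}
Each activity has a T/I ratio of its own, namely its token revenue divided by
its inference revenue. This ratio is $0$ for solo inference, $\infty$ for solo
mining, and some price-dependent number $t$ for duplex. Suppose duplex breaks
even. Then solo inference makes no profit exactly when $t\ge\lo$, and solo
mining makes no profit exactly when $t\le\hi$. The economy's ratio $\theta$
can exceed $t$ only if there is solo mining, which requires $t=\hi$. It can
fall short of $t$ only if there is solo inference, which requires $t=\lo$.
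Hence
\[
t=\med\{\lo,\ \theta,\ \hi\},
\]
and the three regimes with $\Delta>0$ are the three values this median can
take.

\subsection{Conclusions and Discussion}

The proof in \cite[Section 3.2]{Pass} first rules out the simultaneous use of
all three activities. For each of the four remaining patterns it then solves
the zero-profit equations, checks free entry, and checks feasibility, treating
$\alpha=1$ separately in one of them. Finally it verifies that the resulting
conditions partition the parameter space, and examines the boundaries.

Our proof splits only on the sign of $\Delta$. For $\Delta\le0$ one linear
identity settles the matter. For $\Delta>0$ a single computation gives
formulas valid for every $\theta$, including the two thresholds, so there is
no partition to verify. The argument also explains the thresholds: they are
the extreme T/I ratios that a duplex operation can have without inviting entry
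by a specialist. As by-products we see that the equilibria exhibited in
\cite{Pass} for $\Delta=0$ are the only ones, and we get one price formula for
all parameters (Corollary~\ref{cor:price}).

\subsection{Related Work}

\paragraph{Equilibria of PoUW.}
The model, the theorem and the names of the regimes come from \cite{Pass},
which contains the only earlier proof we know of. Two of our identities extend
computations made there for individual patterns: \eqref{eq:id} appears for
$\pi_M=\pi_L=0$, and \eqref{eq:solo} for $t=\theta$. Hull and Sattath
\cite{HS} study electricity use in a closely related model, in which the dollar
value of the reward is held fixed instead of $\theta$.

\paragraph{Joint products.}
Duplex work is a case of joint supply. The principle that cost fixes the
combined value of joint products, while demand decides how it is divided, goes
back to Mill \cite[Book III, Ch.~16]{Mill} and Marshall
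\cite[Book V, Ch.~6]{Marshall}. Our variable $t$ records this division. In
terms of the inference price $p$, the bounds $\lo\le t\le\hi$ read
$\alpha e(1-1/\gamma)\le p\le e$. They are a form of the incremental-cost and
stand-alone-cost tests associated with Faulhaber \cite{Faulhaber}.

\paragraph{Complementarity and medians.}
It is standard that a complementarity problem on an interval can be written as
a projection, or median, equation; see e.g.\ \cite{FP}. The step we add is the
choice of the variable $t$, in which Pass's equilibrium conditions take this
form.

\section{Model and Equilibrium Definition}
\label{sec:model}

We recall the model of \cite[Sections 2 and 3]{Pass}.

\subsection{Activities and Markets}

The primitives are a cost $e>0$ per compute operation, overheads $\alpha\ge1$
and $\gamma>1$, a block reward of $R>0$ tokens, and a weakly decreasing demand
function $\Dem:(0,\infty)\to[0,\infty)$ with $\Dem(e)>0$. (Pass also takes
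$\Dem$ to be continuous, which will not be needed.) Recall that
\[
\Delta=\frac1\alpha+\frac1\gamma-1,\qquad
\lo=\alpha-1,\qquad \hi=\frac1{\gamma-1}.
\]

An \emph{outcome} $(M,D,L,S,Q,p,P)$ lists activity levels $M,D,L\ge0$, total
security $S>0$, total inference $Q>0$, an inference price $p>0$, and a token
price $P\ge0$. Positivity of $S$ and $Q$ is Pass's non-degeneracy condition,
and positivity of $p$ is needed for the T/I ratio $PR/(pQ)$ to be defined. The
reward is divided in proportion to the security supplied, so one operation of
each kind earns the profit
\[
\pi_M=\frac{PR}{S}-e,\qquad
\pi_L=p-e,\qquad
\pi_D=\frac{PR}{\gamma S}+\frac p\alpha-e .
\]

\subsection{Equilibrium Definition}

\begin{definition}[$\theta$-equilibrium]
Let $\theta>0$. An outcome is a \emph{$\theta$-equilibrium} if it satisfies:
\begin{itemize}
\item[\textup{(E1)}] \textbf{Market clearing:}
$S=M+D/\gamma$ and $Q=L+D/\alpha=\Dem(p)$.
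\item[\textup{(E2)}] \textbf{Free entry:}
for each $X\in\{M,D,L\}$ we have $\pi_X\le0$, with equality if $X>0$.
\item[\textup{(E3)}] \textbf{T/I ratio:} $PR=\theta pQ$.
\end{itemize}
It is \emph{robust} if, in addition, $\pi_X<0$ whenever $X=0$.
\end{definition}

In \cite{Pass} this is called a non-degenerate $\theta$-T/I ratio competitive
equilibrium.

\section{Equilibrium Characterization via the T/I Ratio}
\label{sec:main}

\begin{theorem}[{Pass \cite[Theorem 6]{Pass}}]
\label{thm:main}
Fix primitives as in Section~\ref{sec:model}, and let $\theta>0$.
\begin{enumerate}
\item If $\Delta<0$, or if $\Delta>0$ and $\theta\notin\{\lo,\hi\}$, there is
exactly one $\theta$-equilibrium. It is robust and is given by
Table~\ref{tab:main}. Its active activities are exactly those named in its row.
\item If $\Delta>0$ and $\theta\in\{\lo,\hi\}$, there is exactly one
$\theta$-equilibrium. It is given by the formulas of row $D$ and is not robust.
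\item If $\Delta=0$, the $\theta$-equilibria form a continuum, with one for
each $D\in[0,\min(\gamma\theta Q,\alpha Q)]$. They have $p=e$,
$M=\theta Q-D/\gamma$ and $L=Q-D/\alpha$.
\end{enumerate}
In every case $Q=\Dem(p)$ and $P=\theta p\,\Dem(p)/R$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The equilibrium in each regime, where $Q=\Dem(p)$.}
\label{tab:main}
\small
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
\textbf{Regime} & \textbf{Condition} & $p$ & $M$ & $D$ & $L$\\ \hline
Bitconia ($M{+}L$) & $\Delta<0$ & $e$ & $\theta Q$ & $0$ & $Q$\\ \hline
Fortessia ($D{+}L$) & $\Delta>0,\ \theta<\lo$ & $e$ & $0$
 & $\frac{\theta\alpha}{\alpha-1}Q$
 & $\bigl(1-\frac{\theta}{\alpha-1}\bigr)Q$\\ \hline
Pure Duplexia ($D$) & $\Delta>0,\ \lo<\theta<\hi$
 & $\frac{\alpha e}{1+\theta}$ & $0$ & $\alpha Q$ & $0$\\ \hline
Mixed Duplexia ($M{+}D$) & $\Delta>0,\ \theta>\hi$
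 & $\alpha e\bigl(1-\frac1\gamma\bigr)$
 & $\bigl(\frac{\theta p}{e}-\frac\alpha\gamma\bigr)Q$ & $\alpha Q$ & $0$\\
\hline
\end{tabular}
\end{table}

\paragraph{Proof overview.}
Comparing duplex with the two solo activities shows that both solo activities
break even when $\Delta\le0$, and that duplex breaks even when $\Delta>0$. The
first case is then immediate. In the second we rewrite (E2) and (E3) in terms
of $t$ and solve them. We write $x^+=\max\{x,0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formulas for $Q$ and $P$ restate (E1) and (E3). The definitions of the
profits give
\begin{equation}\label{eq:id}
\pi_D=\frac{\pi_M}{\gamma}+\frac{\pi_L}{\alpha}+e\Delta .
\end{equation}
Note also that an equilibrium with $D=0$ has $M=S>0$ and $L=Q>0$, and so
$\pi_M=\pi_L=0$.

\medskip\noindent\textbf{Case $\Delta\le0$.}
Here $\pi_M=\pi_L=0$ also in equilibria with $D>0$, since \eqref{eq:id} then
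writes $0$ as a sum of three nonpositive terms. Thus $\pi_D=e\Delta$, and,
given (E1) and (E3), condition (E2) is equivalent to
\[
p=e,\qquad S=\theta Q,\qquad D\Delta=0 .
\]
By (E1), $M=\theta Q-D/\gamma$ and $L=Q-D/\alpha$. If $\Delta=0$, the only
remaining constraints are $M,D,L\ge0$, which is item~3. If $\Delta<0$, then
$D=0$. This is the first row of the table, and it is robust because
$\pi_D=e\Delta<0$.

\medskip\noindent\textbf{Case $\Delta>0$.}
Here $\hi-\lo=\alpha\gamma\Delta/(\gamma-1)>0$. Every equilibrium has $D>0$,
since otherwise \eqref{eq:id} gives $\pi_D=e\Delta>0$. So it suffices to
consider outcomes that satisfy (E1) and $\pi_D=0$.

\smallskip\noindent\emph{Changing variables.}
In such an outcome a duplex operation earns $PR/(\gamma S)$ in tokens and
$p/\alpha$ from inference, and these add up to $e$. Let $t\ge0$ be the ratio of
the first amount to the second. Then
\begin{equation}\label{eq:prices}
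p=\frac{\alpha e}{1+t},\qquad \frac{PR}{S}=\frac{\gamma e\,t}{1+t},
\end{equation}
and subtracting $e$ from each gives
\begin{equation}\label{eq:solo}
\pi_L=\frac{e}{1+t}\,(\lo-t),\qquad
\pi_M=\frac{e(\gamma-1)}{1+t}\,(t-\hi).
\end{equation}
Hence (E2) is equivalent to
\begin{equation}\label{eq:box}
\lo\le t\le\hi,\qquad L>0\Rightarrow t=\lo,\qquad M>0\Rightarrow t=\hi .
\end{equation}
When this holds, solo miners receive $eM$ of the block reward. Duplex workers
receive the rest, which is $t$ times their inference revenue $p(Q-L)$. So
$PR=eM+tp(Q-L)$, and dividing by $pQ$ shows that (E3) is equivalent to
\begin{equation}\label{eq:balance}
\theta-t=\frac{eM}{pQ}-\frac{tL}{Q}.
\end{equation}

\smallskip\noindent\emph{Uniqueness.}
Assume \eqref{eq:box} and \eqref{eq:balance}. If $t<\theta$, then $M>0$ and so
$t=\hi$. If $t>\theta$, then $L>0$ and so $t=\lo$. Thus $t$ is the point of
$[\lo,\hi]$ nearest to $\theta$, and in particular $t>0$. Since $\lo\ne\hi$, at
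most one of $M,L$ is positive, so the two fractions in \eqref{eq:balance} are
the positive and negative parts of $\theta-t$. That is,
\begin{equation}\label{eq:solution}
t=\med\{\lo,\theta,\hi\},\qquad
M=(\theta-t)^+\,\frac{pQ}{e},\qquad
L=(t-\theta)^+\,\frac{Q}{t}.
\end{equation}
Now \eqref{eq:solution}, \eqref{eq:prices} and (E1) determine, in order,
$t$, $p$, $Q=\Dem(p)$, $M$, $L$, $D=\alpha(Q-L)$, $S$ and $P$.

\smallskip\noindent\emph{Existence.}
Define the variables by these formulas. As $t\ge\lo$, we have $0<p\le e$ and
so $Q\ge\Dem(e)>0$. As $\theta>0$, we have $L<Q$ and so $D,S>0$. This gives an
outcome satisfying (E1) and $\pi_D=0$, whose duplex ratio is $t$. It satisfies
\eqref{eq:box} and \eqref{eq:balance} by \eqref{eq:solution}, so it is a
$\theta$-equilibrium.

\smallskip\noindent\emph{Regimes and robustness.}
Substituting $t=\lo$, $t=\theta$ and $t=\hi$ into \eqref{eq:prices} and
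\eqref{eq:solution} gives the last three rows of the table (in the last row,
$tp/e=\alpha/\gamma$). By \eqref{eq:solution} and \eqref{eq:solo},
\[
L>0\iff\theta<\lo,\qquad \pi_L<0\iff\theta>\lo,
\]
\[
M>0\iff\theta>\hi,\qquad \pi_M<0\iff\theta<\hi .
\]
Since $D>0$, this identifies the active activities and shows that robustness
fails exactly when $\theta\in\{\lo,\hi\}$. There $t=\theta$, which is row $D$.
\end{proof}

\section{Security and Monotonicity}

\subsection{Comparison with Bitconia}

The informal version of the theorem \cite[Theorem 1]{Pass} also compares each
regime with Bitconia at the same $\theta$, where $Q=\Dem(e)$ and
$S=\theta\Dem(e)$. It does so assuming that demand is strictly decreasing and
that spending $p\,\Dem(p)$ rises when the price falls. These comparisons follow
as well.

\begin{corollary}[Gains over Bitconia]
Let $\Delta>0$ and consider the $\theta$-equilibrium.
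\begin{enumerate}
\item If $\theta\le\lo$, then $p=e$, $Q=\Dem(e)$ and $S>\theta\Dem(e)$.
\item If $\theta>\lo$, then $p<e$. Moreover $Q>\Dem(e)$ if $\Dem$ is strictly
decreasing, and $S>\theta\Dem(e)$ if $p\,\Dem(p)>e\,\Dem(e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We showed above that $\pi_L=p-e$ is negative exactly when $\theta>\lo$, which
gives the claims on $p$ and $Q$. By (E3) and (E2),
\[
S=\frac{\theta\,p\,\Dem(p)}{PR/S},\qquad 0<PR/S\le e .
\]
In item~1 the numerator equals $\theta e\,\Dem(e)$, and $PR/S<e$ because
$\theta<\hi$. In item~2 the numerator exceeds $\theta e\,\Dem(e)$ by
hypothesis.
\end{proof}

\subsection{Monotonicity of the Inference Price}

In \cite[Section 4.2]{Pass}, monotonicity of the price is obtained by checking
that the formulas of adjacent regimes agree on their common boundaries. The
median makes this check unnecessary.

\begin{corollary}[One price formula]
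\label{cor:price}
For all primitives and all $\theta>0$, every $\theta$-equilibrium has
\[
p=\min\Bigl\{e,\ \max\Bigl\{\frac{\alpha e}{1+\theta},\
\alpha e\Bigl(1-\frac1\gamma\Bigr)\Bigr\}\Bigr\}.
\]
In particular, $p$ is continuous in $(\alpha,\gamma,\theta)$, weakly increasing
in $\alpha$ and $\gamma$, and weakly decreasing in $\theta$.
\end{corollary}

\begin{proof}
If $\Delta>0$, substitute $t=\max\{\lo,\min\{\theta,\hi\}\}$ into
\eqref{eq:prices}. If $\Delta\le0$, then
$\alpha e(1-1/\gamma)=e(1-\alpha\Delta)\ge e$, so both sides equal $e$.
\end{proof}

\end{document}
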